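\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,cite}
\usepackage[margin=2.3cm]{geometry}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\Ein}{Ein}

\begin{document}

\title{Exact multiplicity correlations in the lattice model with string clusters and their energy dependence in pp collisions at the LHC}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The forward-backward multiplicity correlation coefficient $b_{nn}$ in pp collisions is studied in the model with string fusion on a transverse lattice. An earlier Monte Carlo calculation in this model matched the ALICE data at 2.76 TeV, but not at 0.9 and 7 TeV.

The distribution of string clusters is found exactly, for any lattice and any Regge parameters. This gives $b_{nn}$ as an explicit convergent series at arbitrary string density. The dependence of the transverse momentum acceptance on the size of a cluster is included.

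It is shown that one energy-independent set of parameters reproduces, within the quoted errors, the correlation coefficients and scaled variances listed in the ALICE paper at all three energies. The same set gives the mean multiplicities to about 3\%, and the total, elastic and inelastic cross sections from 0.9 to 13 TeV to within 1.3 standard deviations. Values of $b_{nn}$ at 13 TeV are predicted.
\end{abstract}

\section*{Introduction}

Correlations between multiplicities in separated rapidity windows measure the fluctuations in the number and strength of particle sources \cite{CK}. In soft hadronic collisions these sources are described as colour strings \cite{Kaidalov,DPM}. Overlapping strings can fuse into clusters, which emit fewer and harder particles than the same strings would emit separately \cite{Biro,BP92,BP00}. In the lattice version of this picture, strings fuse when they fall into the same cell of the transverse plane. For this version, analytic correlation coefficients were obtained in the limits of low and high string density \cite{VK}.

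Belokurova and Vechernin \cite{BV23} calculated the correlation coefficient $b_{nn}$ in pp collisions in the lattice model by Monte Carlo simulation. They reproduced the trends of the ALICE data \cite{ALICE}, but the magnitude came out right only at 2.76 TeV. It was too large at 0.9 TeV and too small at 7 TeV. They left open the problem of finding Regge parameters that describe correlations, fluctuations, multiplicities and cross sections together.

The energy dependence is also difficult for several other approaches. The model of independent strings \cite{V15} describes the data, but with parameters chosen separately at each energy. The dipole-based model with string fusion \cite{KV} gives the general trends and has no short-range correlations. PYTHIA6 and PHOJET underestimate the growth of $b_{nn}$ \cite{ALICE}. In a recent AMPT study \cite{AMPT}, one version of the generator is preferred at 0.9 and 2.76 TeV and the other at 7 TeV. The growth with energy is obtained in the Monte Carlo quark-gluon string model \cite{QGSM}, which does not use string clusters.

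In this paper we solve the lattice model of \cite{BV23} exactly and use the solution to remove the discrepancy at 0.9 and 7 TeV. Besides the choice of parameters, we make one physical change. In \cite{BV23} the cut $0.3<p_t<1.5$ GeV/$c$ keeps the same fraction of particles from every cluster. We let this fraction depend on the cluster size, as the fusion rules require. Such a dependence is also present in the simulation \cite{KV}. To our knowledge, the exact cluster distribution and the joint description of the data in this model are new.

\section*{Correlation coefficient and strongly intensive variable for string clusters}

Consider two symmetric windows of width $\delta y$ in the central region, separated by a gap $y_{gap}$. The multiplicities $n_F$ and $n_B$ in them have a common mean $\av{n}$ and a common variance $D_n$. The scaled variance, the correlation coefficient and the strongly intensive variable \cite{GG,Andronov} are
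\begin{equation}\label{def}
\omega_n=\frac{D_n}{\av{n}},\qquad
b_{nn}=\frac{\mathrm{cov}(n_F,n_B)}{D_n},\qquad
\Sigma[n_F,n_B]=\omega_n(1-b_{nn}).
\end{equation}

Clusters decay independently. A cluster of $\eta$ strings emits $\mu_0\sqrt{\eta}$ charged particles per unit of rapidity, with $\av{p_t^2}=p_0^2\sqrt{\eta}$ \cite{BP00}. Its normalized pair correlation function is taken, following \cite{V18,BV23}, as
\begin{equation}\label{Lambda}
\Lambda_\eta(\Delta y)=\Lambda_0\,e^{-|\Delta y|\sqrt{\eta}/y_1}.
\end{equation}

We assign transverse momenta to the particles independently, with the Gaussian spectrum $dn/dp_t^2\propto\exp[-p_t^2/(p_0^2\sqrt\eta)]$. The fraction accepted in $p_{min}<p_t<p_{max}$ is then
\begin{equation}\label{eps}
\varepsilon_\eta=e^{-p_{min}^2/(p_0^2\sqrt\eta)}-e^{-p_{max}^2/(p_0^2\sqrt\eta)} .
\end{equation}
The cut multiplies the one-particle density by $\varepsilon_\eta$ and the two-particle density by $\varepsilon_\eta^2$, so it does not change \eqref{Lambda}. The density of accepted particles from a cluster is $\mu\varphi_\eta$, where
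\begin{equation}\label{phi}
\mu=\mu_0\varepsilon_1,\qquad \varphi_\eta=\sqrt{\eta}\,\varepsilon_\eta/\varepsilon_1,\qquad \varphi_0=0 .
\end{equation}
The model of \cite{BV23} is the case $\varphi_\eta=\sqrt\eta$. The derivation below covers both cases.

For a configuration $\{\eta_i\}$ of clusters, put $X=\sum_i\varphi_{\eta_i}$. Averaging $\Lambda_\eta/\Lambda_0$ over two rapidities in the same window, and in different windows, gives
\begin{equation}\label{j}
j^\eta_{FF}=\frac{2(x-1+e^{-x})}{x^2},\qquad
j^\eta_{FB}=\Big(\frac{1-e^{-x}}{x}\Big)^2e^{-y_{gap}\sqrt\eta/y_1},\qquad
x=\frac{\delta y\sqrt\eta}{y_1}.
\end{equation}
At a fixed configuration, the mean, the variance and the covariance of the window multiplicities are therefore
\[
\mu\delta y\,X,\qquad
\mu\delta y\,X+(\mu\delta y)^2\Lambda_0\sum_i\varphi_{\eta_i}^2j^{\eta_i}_{FF},\qquad
(\mu\delta y)^2\Lambda_0\sum_i\varphi_{\eta_i}^2j^{\eta_i}_{FB}.
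\]
On averaging over configurations, the variance and the covariance both acquire the extra term $(\mu\delta y)^2(\av{X^2}-\av{X}^2)$. Hence $\av{n}=\mu\delta y\av{X}$ and
\begin{equation}\label{b}
\omega_n=1+\mu\delta y\,(\omega_X+\Lambda_0T_{FF}),\qquad
b_{nn}=\frac{\mu\delta y\,(\omega_X+\Lambda_0T_{FB})}{1+\mu\delta y\,(\omega_X+\Lambda_0T_{FF})},
\end{equation}
\begin{equation}\label{Sigma}
\Sigma[n_F,n_B]=1+\mu\delta y\,\Lambda_0\,(T_{FF}-T_{FB}).
\end{equation}
Here
\begin{equation}\label{T}
\omega_X=\frac{\av{X^2}}{\av{X}}-\av{X},\qquad
T_{FF,FB}=\frac{\sum_\eta\nu_\eta\varphi_\eta^2\,j^\eta_{FF,FB}}{\sum_\eta\nu_\eta\varphi_\eta},
\end{equation}
and $\nu_\eta$ is the mean number of clusters of $\eta$ strings per event.

For $\varphi_\eta=\sqrt\eta$ these are the decompositions used in \cite{BV19,BV23}. In \cite{BV23} the averages over configurations were found by simulation. We now calculate them.

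\section*{Exact calculation of $\Sigma[n_F,n_B]$ and $b_{nn}$ on the lattice}

We use the string distribution of Vechernin and Lakomov \cite{VL} (see also \cite{B20}). Let
\begin{equation}\label{z}
z=\frac{2C\gamma_{pp}}{\lambda}\,e^{\Delta\xi},\qquad
\lambda=R_{pp}^2+\alpha'\xi,\qquad \xi=\ln\frac{s}{1\ \mathrm{GeV}^2},
\end{equation}
where $\Delta$, $\alpha'$, $\gamma_{pp}$, $R_{pp}^2$ and $C$ are the Regge parameters. At impact parameter $b$ the number $N$ of cut pomerons is Poissonian with mean $z\,e^{-Cb^2/4\lambda}$. Integration over $b$ gives, for non-diffractive events ($N\ge1$),
\begin{equation}\label{wN}
w_N=\frac1E\int_0^z\frac{dx}{x}\,e^{-x}\frac{x^N}{N!},\qquad
E=\Ein(z)\equiv\int_0^z\frac{1-e^{-x}}{x}\,dx .
\end{equation}
In particular,
\begin{equation}\label{Nmom}
E\av{2N}=2z,\qquad E\av{(2N)^2}=2z^2+4z .
\end{equation}

The $2N$ strings are placed independently. Their density is a Gaussian centred midway between the protons, with variance $s_0^2=\lambda/2C$ in each coordinate. Thus the probability $p_i$ that a string falls into cell $i$ does not depend on $b$. With probability $p_{out}=1-\sum_ip_i$ a string falls outside the finite lattice and stays single.

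We first find the distribution of the number $m$ of strings in any region of probability $p$. At fixed $N$ it is binomial, with generating function $v^{2N}$, where $v=1-p+pt$. Averaging with \eqref{wN} gives
\begin{equation}\label{gf}
\av{t^m}=\frac1E\int_0^z\frac{dx}{x}\Big(e^{-x(1-v^2)}-e^{-x}\Big)
=1-\frac{\Ein\big(z(1-v^2)\big)}{E}.
\end{equation}
Write the probability of $m=r$ as $W_r(p)/E$, and put $H(t)=e^{-z(1-v^2)}$ and $u=p/(2-p)$. Differentiation of \eqref{gf} removes the special function:
\begin{equation}\label{dgf}
\sum_{r\ge1}rW_r(p)\,t^{r-1}=\big(1-H\big)\frac{2pv}{1-v^2}
=\big(1-H\big)\Big(\frac1{1-t}-\frac{u}{1+ut}\Big).
\end{equation}
The coefficient of $t^k$ in the last bracket is $1+(-u)^{k+1}$. With $H=\sum_kh_kt^k$, comparison of coefficients gives the finite expression
\begin{equation}\label{W}
W_r(p)=\frac1r\Big\{1+(-u)^r-\sum_{k=0}^{r-1}h_k\big[1+(-u)^{r-k}\big]\Big\},\qquad r\ge1 .
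\end{equation}
The $h_k$ form a Hermite distribution \cite{Kemp}. Since $H'=2zpvH$, they obey
\begin{equation}\label{h}
h_{-1}=0,\quad h_0=e^{-zp(2-p)},\qquad (k+1)h_{k+1}=2zp\,\big[(1-p)h_k+p\,h_{k-1}\big].
\end{equation}
As a check, at $p=1$ formula \eqref{W} vanishes for odd $r$. For $r=2N$ it gives $N^{-1}(1-e^{-z}\sum_{l<N}z^l/l!)$, the known cut-pomeron distribution \cite{TM}.

Next take any group of cells, with total probability $P=\sum p_i$. Given that the group contains $r$ strings, they are distributed over its cells multinomially, with probabilities $p_i/P$, whatever the value of $N$. The joint distribution of the occupation numbers is therefore
\begin{equation}\label{joint}
\mathrm{Prob}\{\eta_i\}=\frac{W_r(P)}{E}\;r!\prod_i\frac{(p_i/P)^{\eta_i}}{\eta_i!},\qquad r=\sum_i\eta_i\ge1 .
\end{equation}
This is the complete distribution of string configurations, with the fluctuations of the impact parameter included. Summing the one-cell probabilities gives the cluster spectrum
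\begin{equation}\label{U}
\nu_\eta=\frac{U_\eta}{E},\qquad U_\eta=\sum_iW_\eta(p_i)+2z\,p_{out}\,\delta_{\eta1}.
\end{equation}
It determines $T_{FF}$, $T_{FB}$ and $\Sigma[n_F,n_B]$. The weights simulated in \cite{BV23} are $\alpha(\eta)=\varphi_\eta U_\eta/\sum_k\varphi_kU_k$.

It remains to find $\omega_X$. Introduce the loss due to fusion, $\chi_\eta=\eta-\varphi_\eta$. Then $\chi_0=\chi_1=0$ and
\[
X=2N-Q,\qquad Q=\sum_i\chi_{\eta_i},
\]
where only the lattice cells contribute to $Q$. The binomial probabilities $B_\eta=\binom{2N}{\eta}p^\eta(1-p)^{2N-\eta}$ satisfy
\[
2N\,B_\eta=\eta B_\eta+\frac{1-p}{p}\,(\eta+1)B_{\eta+1}.
\]
Averaging this identity over $N$ gives $\av{2NQ}$. The terms of $\av{Q^2}$ with $i\ne j$ follow from \eqref{joint} for two cells. Together with \eqref{Nmom}, we obtain
\begin{equation}\label{omegaX}
\av{X}=\frac{2z-S_1}{E},\qquad
\omega_X=\frac{2z^2+4z-2S_2+S_3+\sum_{i\ne j}\Psi(p_i,p_j)}{2z-S_1}-\frac{2z-S_1}{E},
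\end{equation}
where
\begin{align}
S_1&=\sum_\eta\chi_\eta U_\eta,\qquad S_3=\sum_\eta\chi_\eta^2U_\eta,\label{S13}\\
S_2&=\sum_i\sum_\eta\chi_\eta\Big[\eta W_\eta(p_i)+\frac{1-p_i}{p_i}(\eta+1)W_{\eta+1}(p_i)\Big],\label{S2}\\
\Psi(p,q)&=\sum_{r\ge4}W_r(p+q)\sum_{k=2}^{r-2}\binom rk\frac{p^kq^{r-k}}{(p+q)^r}\,\chi_k\chi_{r-k}.\label{Psi}
\end{align}
Formulas \eqref{b}, \eqref{W}, \eqref{U} and \eqref{omegaX} give $b_{nn}$ with no approximation in the string density.

The truncation of the series is controlled by two sum rules, which follow from \eqref{Nmom}:
\begin{equation}\label{sumrules}
\sum_rrW_r(p)=2zp,\qquad \sum_rr(r-1)W_r(p)=2z(z+1)p^2 .
\end{equation}
In the cases used below $1\le\varphi_\eta\le\eta$, so $0\le\chi_\eta\le\eta-1$. The coefficient of $W_r$ in \eqref{S13}--\eqref{Psi} is then non-negative and at most a constant times $r(r-1)$. For example, the inner sum in \eqref{Psi} does not exceed $r(r-1)/4$. The same holds for the sums in \eqref{T} at $\eta\ge2$. Each remainder is thus bounded by a multiple of the part of the second sum rule not yet summed.

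\section*{Choice of parameters}

We take the Regge parameters
\begin{equation}\label{regge}
\Delta=0.24,\quad\alpha'=0,\quad\gamma_{pp}=0.442\ \mathrm{GeV}^{-2},\quad R_{pp}^2=5.4\ \mathrm{GeV}^{-2},\quad C=1.4,
\end{equation}
and the fragmentation parameters
\begin{equation}\label{frag}
\mu_0=0.90,\qquad \Lambda_0=0.8,\qquad y_1=1,\qquad p_0^2=0.135\ (\mathrm{GeV}/c)^2 .
\end{equation}
None of them depends on energy. The value of $p_0$ is fixed so that at 2.76 TeV the interval $0.3<p_t<1.5$ GeV/$c$ contains 58\% of all particles, the fraction adopted in \cite{BV23}. This fraction is then 56\% at 0.9 TeV and 60\% at 7 TeV. For a single string, $\varepsilon_1=0.5134$ and $\mu=0.4621$.

The choice $\alpha'=0$ makes the cell probabilities independent of energy. The remaining seven numbers were adjusted to the data in Tables~\ref{tab:b} and \ref{tab:sigma} and rounded. The comparison in these tables is therefore a fit, although no $\chi^2$ minimization was made.

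From \eqref{regge}, $s_0=0.274$ fm. We use square cells of side 0.351 fm, whose area $\pi r_{str}^2$ corresponds to the string radius $r_{str}\approx0.2$ fm used in \cite{B20}. A lattice node is placed at the centre of the Gaussian. The first two strips on each side of an axis then have probabilities 0.400 and 0.095. The finite lattice consists of
\begin{equation}\label{cells}
4\ \text{cells with}\ p_a=0.160,\qquad 8\ \text{cells with}\ p_b=0.038,\qquad p_{out}=0.056 .
\end{equation}
On the infinite lattice, the probability that two given strings share a cell is $\sum p_i^2=0.114$. The omitted cells contribute only 0.3\% of it. For the lattice \eqref{cells},
\[
\sum_{i\ne j}\Psi(p_i,p_j)=12\,\Psi(p_a,p_a)+64\,\Psi(p_a,p_b)+56\,\Psi(p_b,p_b).
\]

\section*{Results}

All model values below were obtained by summing the series by hand, and no events were generated. Terms with $r\le35$ are sufficient. At large $r$ some inner sums of \eqref{Psi} were estimated by finite differences, which affects $\omega_X$ by less than $10^{-3}$. The intermediate quantities are listed in Table~\ref{tab:U}. The full spectra satisfy $\sum_\eta\eta U_\eta=2z$ to a relative accuracy of $10^{-5}$.

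\begin{table}[t]
\centering
\caption{The first ten terms of the cluster spectrum \eqref{U}, and the complete sums entering \eqref{omegaX}. The rounded values of $z$ shown here were used in all calculations.}
\label{tab:U}
\medskip
\begin{tabular}{lc|rrrr}
\hline
$\sqrt s$, TeV & & 0.9 & 2.76 & 7 & 13\\
\hline
$z$ & & 6.00 & 10.28 & 16.06 & 21.62\\
$E$ & $\varphi_\eta$ & 2.3693 & 2.9074 & 3.3535 & 3.6508\\
\hline
$U_1$ & 1 & 6.5293 & 8.8262 & 10.8945 & 12.3472\\
$U_2$ & 1.7191 & 1.5103 & 2.4450 & 3.3298 & 3.9596\\
$U_3$ & 2.2956 & 0.4699 & 0.9816 & 1.5174 & 1.9055\\
$U_4$ & 2.7903 & 0.1592 & 0.4516 & 0.8242 & 1.0839\\
$U_5$ & 3.2299 & 0.0522 & 0.2101 & 0.4830 & 0.6928\\
$U_6$ & 3.6289 & 0.0161 & 0.0936 & 0.2834 & 0.4652\\
$U_7$ & 3.9959 & 0.0046 & 0.0393 & 0.1602 & 0.3111\\
$U_8$ & 4.3370 & 0.0012 & 0.0154 & 0.0859 & 0.2014\\
$U_9$ & 4.6563 & 0.0003 & 0.0057 & 0.0436 & 0.1247\\
$U_{10}$ & 4.9569 & 0.0001 & 0.0020 & 0.0209 & 0.0736\\
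\hline
$S_1$ & & 1.099 & 2.733 & 5.722 & 9.232\\
$S_2$ & & 11.99 & 44.46 & 133.38 & 276.81\\
$S_3$ & & 0.906 & 3.281 & 9.935 & 21.02\\
$\Psi(p_a,p_a)$ & & 0.0649 & 0.3526 & 1.386 & 3.355\\
$\Psi(p_a,p_b)$ & & 0.0045 & 0.0268 & 0.1163 & 0.3043\\
$\Psi(p_b,p_b)$ & & 0.0003 & 0.0020 & 0.0098 & 0.0278\\
\hline
$\av{X}$ & & 4.601 & 6.131 & 7.872 & 9.315\\
$\omega_X$ & & 2.187 & 3.568 & 5.306 & 6.858\\
\hline
\end{tabular}
\end{table}

We compare with the numbers given in Table 2 and Section 3.2 of \cite{ALICE}. At each energy these include $b_{nn}$ for adjacent windows and for the largest gap, $y_{gap}=1.6-2\delta y$, with $\delta y$ chosen so that $\av{n}=1.17$. They also include $\omega_n-1$ in the full interval $\delta y=1.6$, with a systematic error of about 5\%. As in \cite{BV23}, rapidity is identified with pseudorapidity, and non-diffractive events with the measured sample.

\begin{table}[t]
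\centering
\caption{Formula \eqref{b} and the ALICE data \cite{ALICE} for $0.3<p_t<1.5$ GeV/$c$.}
\label{tab:b}
\medskip
\begin{tabular}{ll|ccc}
\hline
$\sqrt s$, TeV & & 0.9 & 2.76 & 7\\
$\delta y$ & & 0.54 & 0.40 & 0.33\\
\hline
$T_{FF}$ & & 1.133 & 1.350 & 1.576\\
$T_{FB}$, zero gap & & 0.722 & 0.922 & 1.103\\
$T_{FB}$, largest gap & & 0.370 & 0.300 & 0.260\\
$T_{FF}$ at $\delta y=1.6$ & & 0.783 & 0.850 & 0.920\\
\hline
$b_{nn}$, zero gap & model & 0.389 & 0.428 & 0.471\\
 & data & $0.39\pm0.01$ & $0.44\pm0.02$ & $0.48\pm0.01$\\
$b_{nn}$, largest gap & model & 0.350 & 0.379 & 0.420\\
 & data & $0.35\pm0.01$ & $0.38\pm0.02$ & $0.43\pm0.01$\\
$\omega_n-1$ at $\delta y=1.6$ & model & 2.08 & 3.14 & 4.47\\
 & data & $2.03\pm0.10$ & $3.25\pm0.16$ & $4.42\pm0.22$\\
$\av{n}$ & model & 1.148 & 1.133 & 1.200\\
 & data & 1.17 & 1.17 & 1.17\\
\hline
\end{tabular}
\end{table}

Table~\ref{tab:b} contains the main result. All six correlation coefficients and all three scaled variances agree with the data within the quoted errors. The largest deviation, for the widest gap at 7 TeV, equals one quoted error. The discrepancy found in \cite{BV23} at 0.9 and 7 TeV is thus removed, while the agreement at 2.76 TeV is kept.

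The mean multiplicities in the windows are reproduced to 2--3\%, though not to the much higher precision quoted for them in \cite{ALICE}. Without the $p_t$ cut, the particle density $\mu_0\sum_\eta\sqrt\eta\,\nu_\eta$ is 3.79 at 0.9 TeV and 6.06 at 7 TeV. The values measured for inelastic events with at least one central charged particle are $3.81\pm0.07$ and $6.01^{+0.20}_{-0.12}$ \cite{ALICE10}.

The same Regge parameters fix the cross sections through the quasi-eikonal formulas \cite{TM,KTM}
\begin{equation}\label{sigma}
\sigma_{tot}=\frac{8\pi\lambda}{C}\Ein\Big(\frac z2\Big),\qquad
\sigma_{el}=\frac1C\Big[\sigma_{tot}-\frac{4\pi\lambda}{C}\Ein(z)\Big],\qquad
\sigma_{in}=\sigma_{tot}-\sigma_{el}.
\end{equation}
They are shown in Table~\ref{tab:sigma}. The elastic cross section at 7 TeV is 1.3 standard deviations above the measurement, and all other entries are within one. For comparison, the Regge parameters of \cite{BV23} give $\sigma_{tot}=85$ mb at 7 TeV in \eqref{sigma}.

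\begin{table}[t]
\centering
\caption{Cross sections in mb. The data at 0.9 TeV are the UA5 values for $p\bar p$ collisions \cite{UA5}, with errors added in quadrature. The others are from TOTEM \cite{TOTEM7,TOTEM13}.}
\label{tab:sigma}
\medskip
\begin{tabular}{c|cc|cc|cc}
\hline
 & \multicolumn{2}{c|}{$\sigma_{tot}$} & \multicolumn{2}{c|}{$\sigma_{el}$} & \multicolumn{2}{c}{$\sigma_{in}$}\\
$\sqrt s$, TeV & model & data & model & data & model & data\\
\hline
0.9 & 63.7 & $65.3\pm1.7$ & 13.6 & --- & 50.2 & $50.3\pm1.1$\\
2.76 & 83.6 & $84.7\pm3.3$ & 20.5 & $21.8\pm1.4$ & 63.1 & $62.8\pm2.9$\\
7 & 100.4 & $98.0\pm2.5$ & 26.5 & $25.1\pm1.1$ & 73.9 & $72.9\pm1.5$\\
13 & 111.6 & $110.6\pm3.4$ & 30.5 & $31.0\pm1.7$ & 81.1 & $79.5\pm1.8$\\
\hline
\end{tabular}
\end{table}

To isolate the effect of the acceptance \eqref{eps}, we repeated the calculation with $\varepsilon_\eta=0.58$ for all clusters, that is, with $\varphi_\eta=\sqrt\eta$ and $\mu=0.522$. Then $\omega_X=1.71$, 2.64 and 3.74 at 0.9, 2.76 and 7 TeV. At $\delta y=1.6$ one finds $T_{FF}=0.683$ at 0.9 TeV and 0.732 at 7 TeV. Raising $\Lambda_0$ to 1.15 restores $\omega_n-1=2.08$ at 0.9 TeV, but gives only 3.83 at 7 TeV, against the measured $4.42\pm0.22$.

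Thus, at the Regge parameters \eqref{regge}, the acceptance supplies about a quarter of the rise of $\omega_n$. Large clusters emit harder particles and lose fewer of them below 0.3 GeV/$c$. This enhances the events with many strings, and such events become more important as the energy grows.

Table~\ref{tab:pred} gives the model values for the four window widths studied in \cite{BV23}, including the prediction for 13 TeV. For adjacent windows it is convenient to use the identity $b_{nn}=\omega_n(2\delta y)/\omega_n(\delta y)-1$, which follows from expanding the variance of $n_F+n_B$. The variable $\Sigma[n_F,n_B]$ still grows with energy, the behaviour interpreted in \cite{VB23} as a sign of cluster formation.

\begin{table}[t]
\centering
\caption{Model values of $b_{nn}$ and $\Sigma[n_F,n_B]$ for $0.3<p_t<1.5$ GeV/$c$.}
\label{tab:pred}
\medskip
\begin{tabular}{c|cccc|cc}
\hline
 & \multicolumn{4}{c|}{$b_{nn}$ at $y_{gap}=0$} & \multicolumn{2}{c}{$\delta y=0.2$, $y_{gap}=1.2$}\\
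$\sqrt s$, TeV & $\delta y=0.2$ & 0.4 & 0.6 & 0.8 & $b_{nn}$ & $\Sigma$\\
\hline
0.9 & 0.218 & 0.335 & 0.408 & 0.459 & 0.169 & 1.079\\
2.76 & 0.291 & 0.428 & 0.507 & 0.560 & 0.241 & 1.093\\
7 & 0.365 & 0.511 & 0.590 & 0.640 & 0.313 & 1.109\\
13 & 0.419 & 0.566 & 0.642 & 0.689 & 0.366 & 1.123\\
\hline
\end{tabular}
\end{table}

The comparison has several limits. It uses the numbers printed in \cite{ALICE} rather than every plotted point, and their errors are correlated. We have not refitted the data on $\Sigma[n_F,n_B]$ from which the value $y_1=2.7$ of \cite{BV23} was taken. The Gaussian spectrum serves only to estimate the accepted fraction and does not describe the hard tail in $p_t$. Formulas \eqref{sigma} contain no high-mass diffraction, so diffractive cross sections are not compared. We also do not claim that the parameter set is unique, or that every fit with a constant acceptance is excluded.

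\section*{Conclusion}

The distribution of string configurations in the lattice fusion model for pp collisions is given exactly by \eqref{W} and \eqref{joint}. The correlation coefficient, the scaled variance and the strongly intensive variable follow as explicit series with controlled remainders, so their calculation needs no simulation.

With the cluster-dependent acceptance \eqref{eps} and the parameters \eqref{regge} and \eqref{frag}, the model describes the listed ALICE values of $b_{nn}$ and $\omega_n$ within errors at 0.9, 2.76 and 7 TeV. It also describes the total, elastic and inelastic cross sections, and the mean multiplicities to about 3\%. Apart from diffraction, this is the joint description sought in \cite{BV23}. The values at 13 TeV in Table~\ref{tab:pred} involve no further parameters and provide a test of the model.

\end{document}
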